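\documentclass{amsart}
\usepackage{amssymb,shuffle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}^{0}}
\newcommand{\Zf}{\mathcal{Z}^{f}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dmr}{\mathfrak{dmr}_{0}}
\newcommand{\grt}{\mathfrak{grt}_{1}}
\newcommand{\GRT}{\mathrm{GRT}_{1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Confluence relations for symmetric multiple zeta values]{Confluence relations for symmetric multiple zeta values and the strength of the refined double shuffle relations}
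\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose proved double shuffle relations for refined symmetric multiple zeta values and conjectured that they give all linear relations. We enlarge these relations, modulo $2\pi i$, to an explicit family that is provably complete. It spans all motivic relations among symmetric multiple zeta values, it holds for multiple harmonic sums modulo every prime, and its lifts generate all motivic relations among the refined values. We also determine the algebra defined by Hirose's relations alone. It is the formal multiple zeta algebra with $2\pi i$ adjoined, so his conjecture is equivalent to that of Ihara, Kaneko and Zagier.
\end{abstract}
\maketitle

\section{Introduction}

For an index $\bk=(k_1,\dots,k_d)$ of positive integers, put
\[
\zeta_{<N}(\bk)=\sum_{0<n_1<\cdots<n_d<N}n_1^{-k_1}\cdots n_d^{-k_d}.
\]
When $k_d\ge2$, the limit as $N\to\infty$ is a multiple zeta value (MZV). Write $\mathcal Z$ for the $\Q$-algebra of MZVs and $\mathcal Z_k$ for the span of those of weight $k_1+\cdots+k_d=k$. Kaneko and Zagier defined symmetric multiple zeta values (SMZVs) in $\mathcal Z/\pi^2\mathcal Z$, which are expected to satisfy the same relations as $\zeta_{<p}(\bk)\bmod p$ for large primes $p$. Hirose \cite{H} lifted them to refined symmetric multiple zeta values (RSMZVs) in $\mathcal Z[2\pi i]$; see also Jarossay \cite{J}.

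The RSMZVs define a linear map $Z^{RS}$ on a space $\h$ of words, whose weight $k$ part $\h_k$ has dimension $2^{k-1}$ for $k\ge1$. The main theorem of \cite{H} gives
\[
Z^{RS}(u\shuffle v)=2\pi i\,Z^{RS}(u)Z^{RS}(v),\qquad Z^{RS}(u*v)=Z^{RS}(u)Z^{RS}(v).
\]
Hence $Z^{RS}$ vanishes on the span $\mathcal D=\bigoplus\mathcal D_k$ of the elements
\[
D(u,v,w)=u*(v\shuffle w)-v\shuffle(u*w)\qquad(u,v,w\in\h).
\]
Hirose conjectured that $\mathcal D_k$ is the whole kernel on $\h_k$. With $\sum d_kt^k=(1-t^2-t^3)^{-1}$, he checked for $k\le14$ the expected equality
\begin{equation}\label{eq:H}
\dim\mathcal D_k=2^{k-1}-d_k-d_{k-1}.
\end{equation}
We attach an explicit element $C(W)\in\h$ to each word $W$ in three letters, and obtain the following results.
\begin{itemize}
\item Each $C(W)$ is a relation among SMZVs, and among the $\zeta_{<p}(\bk)$ modulo every prime $p$ (Theorem~\ref{thm:valid}).
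\item In every weight $k\geq1$ the $C(W)$ span a space of dimension exactly $2^{k-1}-d_{k-3}$. It consists of all motivic relations among SMZVs (Theorem~\ref{thm:complete}). Lifts of the $C(W)$ generate all motivic relations among RSMZVs (Proposition~\ref{prop:lift}).
\item The quotient $\h/\mathcal D$ is the formal MZV algebra with $2\pi i$ adjoined (Theorem~\ref{thm:ds}). So Hirose's conjecture is equivalent to the conjecture of Ihara, Kaneko and Zagier \cite{IKZ}, and \eqref{eq:H} holds for $k\le29$ (Corollary~\ref{cor:ds}).
\end{itemize}
We do not prove \eqref{eq:H} for all $k$. We show that it is equivalent to the open equality $\dmr=\grt$.

\begin{rem}
The $C(W)$ are modelled on the confluence relations of Hirose and Sato for ordinary MZVs \cite{HS}, which Furusho proved equivalent to the pentagon equation \cite{F3}. The new point is that a confluence relation can be written with symmetric values alone and still forces the pentagon equation. The dimension count then uses the recent proof of the Deligne--Drinfeld conjecture \cite{O,W}. Seki \cite{Se} has constructed a space of common relations of the same dimension $2^{k-1}-d_{k-3}$. His construction is an algorithm that inverts a transition matrix in each weight, and its validity modulo $p$ rests on $p$-adic associators. Our generators are given by one formula, and their proof modulo $p$ is elementary.

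The results closest to Theorem~\ref{thm:ds} hold modulo $\zeta(2)$. Bachmann and Risan \cite{BR}, following Yasuda \cite{Y}, show that formal SMZVs span the formal MZVs modulo $\zeta(2)$. Anzawa \cite{A} recovers the double shuffle relations of MZVs from Jarossay's adjoint ones under additional reduction relations. Theorem~\ref{thm:ds} keeps $2\pi i$, involves no regularized values, and uses only shuffles of two words of $\h$.
\end{rem}

Section~\ref{sec:set} fixes notation and collects the results we quote. Section~\ref{sec:rel} states the three theorems and proves the new relations. Section~\ref{sec:lin} solves the linearized relations and deduces the other two theorems. Section~\ref{sec:comp} gives consequences.

\section{Formal values and cyclic polynomials}\label{sec:set}

\subsection{Algebraic settings}

We write $x,y$ for the letters $e_0,e_1$ of \cite{H}. Put $z=x+y$ and $\V=\Q\langle x,y\rangle=\bigoplus\V_n$. The following conventions also apply to larger alphabets and to power series.
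\begin{itemize}
\item $\co Fw$ is the coefficient of the word $w$ in $F$, extended linearly in $w$.
\item $\partial_\ell$ is the derivation sending the letter $\ell$ to $1$ and the other letters to $0$. Thus $\co{\partial_\ell F}w=\co F{w\shuffle\ell}$.
\item $F\equiv G$ means that every word in $F-G$ begins or ends with $x$.
\end{itemize}
The algebra $\W=\Q\oplus y\V$ is free on $y_n=-yx^{n-1}$, $n\geq1$. Put $y_\bk=y_{k_1}\cdots y_{k_d}$ and $\w(\bk)=y_\bk y$. The $\w(\bk)$ form a basis of $\h=\Q y\oplus y\V y$, and $\h_k=\h\cap\V_{k+1}$. The harmonic product $*$ on $\h$ is obtained by identifying $\w(\bk)$ with the quasi-symmetric function $\sum_{n_1<\cdots<n_d}\xi_{n_1}^{k_1}\cdots\xi_{n_d}^{k_d}$. Its unit is $y$.

The dual coproduct $\Delta_*$ on $\W$ is the algebra homomorphism for which
\[
Y(s)=1+\sum_{n\ge1}y_ns^{-n}=1-y(s-x)^{-1}=(s-z)(s-x)^{-1}
\]
is group-like. Since $\partial_xY=-\partial_sY$, the map $\partial_x$ is a coderivation of $\W$. Since $Y^{-1}=1+y(s-z)^{-1}$, the antipode of $\W$ is
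\begin{equation}\label{eq:antipode}
yF\longmapsto-y\,\theta(F),
\end{equation}
where $\theta$ is the anti-automorphism of $\V$ with $\theta(x)=z$ and $\theta(y)=-y$. Its transpose $\theta^t$ is the anti-automorphism $x\mapsto x$, $y\mapsto x-y$. It respects $\shuffle$ and fixes $[x,y]$.

\subsection{Double shuffle series and the pentagon equation}

Let $\pi:\V\to\W$ be the projection along $x\V$. For a group-like series $\Phi$ without linear terms, put $\zeta_\Phi(n)=-\co\Phi{yx^{n-1}}$ and
\[
\Phi_*=\pi(\Phi)\exp\Bigl(\sum_{n\ge2}\frac{(-1)^{n-1}}n\zeta_\Phi(n)y_1^n\Bigr).
\]
The formal MZV algebra $\Zf$ is the graded coefficient ring of the universal such $\Phi$ for which $\Phi_*$ is group-like for $\Delta_*$. The space $\dmr$ is spanned by the homogeneous $\psi$ of degree at least $3$ such that $1+\varepsilon\psi$, with $\varepsilon^2=0$, satisfies these conditions.

Let $\mathfrak t_4$ be the Lie algebra generated by $t_{ij}=t_{ji}$ for distinct $i,j\in\{0,1,2,3\}$, with $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct $i,j,k,l$. Put $F^{i,j,k}=F(t_{ij},t_{jk})$, $F^{il,j,k}=F(t_{ij}+t_{lj},t_{jk})$, and so on. We denote by $\GRT$ the scheme of group-like series without terms of degree $1$ or $2$ such that
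\begin{gather}
\Phi^{03,1,2}\Phi^{0,3,12}=\Phi^{0,3,1}\Phi^{0,31,2}\Phi^{3,1,2},\label{eq:pent}\\
\Phi(x,y)\Phi(y,x)=1,\qquad\Phi(x,y)\Phi(y,-z)\Phi(-z,x)=1,\notag\\
x+\Ad(\Phi(x,y))y-\Ad(\Phi(x,-z))z=0.\label{eq:special}
\end{gather}
These are Drinfeld's equations \cite[\S5]{D} for $\Phi^{-1}$, which matches the word order of \cite{H}. The scheme $\GRT$ is a prounipotent group with Lie algebra $\grt$, so $\mathcal O(\GRT)$ is a graded polynomial algebra. We use the following known results.
\begin{enumerate}
\item[(K1)] $\Zf$ is a polynomial algebra on $\zeta(2)$ and homogeneous generators of weight at least $3$ (\'Ecalle; Racinet \cite{R}). Euler's formula for $\zeta(2n)$ in terms of $\zeta(2)^n$ holds in $\Zf$ \cite[(7.3)]{Ba}.
\item[(K2)] Every $\psi\in\dmr$ satisfies $[\psi,y]\in[\V,z]$ (\cite{EF}; see also \cite{Re}).
\item[(K3)] If $\Phi\in\GRT$, then $\Phi_*$ is group-like \cite{F2}. A homogeneous Lie polynomial of degree at least $3$ satisfying the linearization of \eqref{eq:pent} lies in $\grt$ (\cite{F1} and \cite[Proposition 5.7]{D}).
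\item[(K4)] The algebra $\mathcal H$ of motivic MZVs is an integral domain and a quotient of $\Zf$, with $\dim\mathcal H_k=d_k$ \cite{Br}. The Lie algebra $\grt$ is free on one generator in each odd degree at least $3$ \cite{O,W}. Hence the natural surjection $\mathcal O(\GRT)\to\mathcal H/(\zeta(2))$ is an isomorphism, and both sides have dimension $d_{k-3}$ in weight $k\ge1$.
\end{enumerate}

Let $R$ be a connected graded commutative $\Q$-algebra with finite-dimensional pieces. A \emph{tangent vector of weight $k\geq1$} is a linear form on $R_k$ that kills all products of two elements of positive weight.

\begin{lem}\label{lem:tangent}
A graded homomorphism $R\to R'$ of such algebras is an isomorphism if $R'$ is a polynomial algebra and the induced map on tangent vectors is bijective in each weight.
\end{lem}
\begin{proof}
The map on indecomposables is bijective. So $R\to R'$ is surjective, and homogeneous lifts of the free generators of $R'$ generate $R$. These lifts define a surjective section.
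\end{proof}

\subsection{Formal RSMZVs}

Adjoin to $\Zf$ an element $\mu$ of weight $1$ with $\mu^2=-24\zeta(2)$. By (K1), $\Zf[\mu]=\Zf\oplus\mu\Zf$ is a polynomial algebra. Its tangent vectors of weight $k\ge2$ are the elements of $\dmr$ of degree $k$. Following \cite{H}, define
\[
Z^f:\h\to\Zf[\mu],\qquad Z^f(w)=\co{\Phi^{RS}}w,\qquad\Phi^{RS}=\Phi\,\frac{e^{\mu y}-1}\mu\,\Phi^{-1}.
\]
It specializes to $Z^{RS}$ at the real MZVs and $\mu=2\pi i$. Note that $Z^f(\w(1))=-\mu/2$. Hirose's proof of his theorem works formally.

\begin{prop}\label{prop:formal}
For $u,v\in\h$ we have $Z^f(u\shuffle v)=\mu Z^f(u)Z^f(v)$ and $Z^f(u*v)=Z^f(u)Z^f(v)$.
\end{prop}
\begin{proof}
The first formula holds because $1+\mu\Phi^{RS}$ is group-like. Let $F\mapsto\overline F$ be the anti-automorphism $y_n\mapsto(-1)^ny_n$ of $\W$, which respects $\Delta_*$. The series $\Phi^{-1}$ is the signed reversal of $\Phi$, so Euler's formula gives
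\[
\Phi^{RS}\equiv\pi(\Phi)\,\frac{e^{\mu y}-1}{\mu y}\,\overline{\pi(\Phi)}\,y=\Phi_*\,e^{-\mu y_1/2}\,\overline{\Phi_*}\,y.
\]
The three factors before the last $y$ are group-like for $\Delta_*$.
\end{proof}

\subsection{Cyclic polynomials}

Call a homogeneous polynomial \emph{cyclic} if its coefficients are invariant under rotation of words, and \emph{symmetric} if they are invariant under all rearrangements. The polynomial $\sum_\ell\ell H_\ell$, summed over the letters, is cyclic exactly when $\sum_\ell[\ell,H_\ell]=0$. This is the familiar correspondence between cyclic words and special derivations; see \cite[\S6]{D}.

A cyclic polynomial that is a sum of commutators is zero. A symmetric polynomial $H$ is determined by its commutative image $H^{ab}$. For a cyclic $H\in\V_n$ with $n\geq2$, define $\iota H\in\V_{n-2}$ by
\[
\co{\iota H}w=\co H{[x,y]w}.
\]

\begin{lem}\label{lem:cyc}
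\begin{enumerate}
\item[(i)] In any alphabet containing $x$, if $F\equiv0$ and $\partial_xF=0$, then $F=[x,G]$ for some $G$.
\item[(ii)] Let $H=x\alpha+y\beta$ be cyclic and $\psi=\alpha-\beta$. Then $[\psi,y]=[\alpha,z]\equiv[\alpha,y]\equiv y(\iota H)y$. Moreover, $\iota H=0$ if and only if $H$ is symmetric.
\item[(iii)] Let $\lambda\in\V_m$, $m\ge1$, satisfy $\partial_x\lambda=\partial_y\lambda=0$, $[\lambda,y]\in[\V,z]$ and $[\lambda,y]\equiv0$. Then $\lambda=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix letters $\ell_1,\dots,\ell_r\ne x$ and encode $x^{j_0}\ell_1\cdots\ell_rx^{j_r}$ by $\xi_0^{j_0}\cdots\xi_r^{j_r}$. The corresponding part of $F$ is a translation invariant polynomial that vanishes for $\xi_0=\xi_r=0$. So it vanishes for $\xi_0=\xi_r$, and is a multiple of $\xi_0-\xi_r$.

(ii) The first equality restates $[x,\alpha]+[y,\beta]=0$. Next,
\[
\co{[\alpha,y]}{ywy}=\co H{xyw-xwy}=\co H{[x,y]w}.
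\]
Finally, $\iota H=0$ says that the coefficients of $H$ are invariant under adjacent transpositions.

(iii) Write $[\lambda,y]=[\alpha,z]$. Then $H=x\alpha+y(\alpha-\lambda)$ is cyclic, and it is symmetric by (ii). So $\lambda$ is symmetric. Both partial derivatives of $\lambda^{ab}$ vanish, so $\lambda=0$.
\end{proof}

\section{Relations of symmetric and refined symmetric values}\label{sec:rel}

\subsection{Double shuffle relations}

The identity
\[
u'*D(u,v,w)=D(u'*u,v,w)-D(u',v,u*w)
\]
shows that $\mathcal D$ is an ideal of $(\h,*)$.

\begin{thm}\label{thm:ds}
The map $Z^f$ induces an isomorphism of graded algebras $\h/\mathcal D\cong\Zf[\mu]$.
\end{thm}

The proof is in Section~\ref{sub:ds}.

\subsection{Confluence relations}

Define derivations $\A,\B,\T$ of $\Q\langle x,a,b\rangle$, all killing $x$, by
\begin{align*}
\A a&=0,&\B a&=[x+b,a],&\T a&=[a,b],\\
\A b&=[x+a,b],&\B b&=0,&\T b&=[b,a].
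\end{align*}
They respect $\equiv$. So they act on the span $\mathcal Q$ of the nonempty words that neither begin nor end with $x$, regarded as a quotient. Since $\A+\B+\T=\ad x$, their sum is zero on $\mathcal Q$.

\begin{defn}
Let $\Psi(x,y)=\sum_\bk\w(\bk)\cdot y_\bk y$, a series in $x,y$ with coefficients $\w(\bk)$ in the commutative ring $(\h,*)$. For the words $W\in\mathcal Q$, define $C(W)\in\h$ by
\begin{equation}\label{eq:C}
\begin{split}
\sum_WC(W)\cdot W\equiv{}&\Psi(x,a+b)-\Psi(x,b)\\
&-\sum_{\bk=(k_1,\dots,k_d)}(-1)^d\,\w(\bk)*\A^{k_1-1}\T\cdots\A^{k_d-1}\T\,\Psi(x,a).
\end{split}
\end{equation}
Sums over $\bk$ include the empty index. Let $\mathcal C_k\subset\h_k$ be the span of the $C(W)$ with $W$ of length $k+1$, and put $\mathcal C=\bigoplus\mathcal C_k$.
\end{defn}

Each $C(W)$ has integer coefficients. The first examples are
\[
C(ba)=-2\w(1),\qquad C(aba)=-\w(1,1)-2\w(2),\qquad C(baa)=4\w(1,1)+2\w(2).
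\]
Define $Z^S:\h\to\mathcal O(\GRT)$ by $Z^S(w)=\co{\Phi y\Phi^{-1}}w$, where $\Phi$ is the universal point. By (K3) it is a specialization of $Z^f$ with $\mu=0$, so it is a homomorphism for $*$. Its values specialize to the motivic SMZVs in $\mathcal H/(\zeta(2))$ and to the SMZVs in $\mathcal Z/\pi^2\mathcal Z$.

\begin{thm}[Confluence relations]\label{thm:valid}
For every word $W\in\mathcal Q$:
\begin{enumerate}
\item[(i)] the map $\w(\bk)\mapsto\zeta_{<p}(\bk)\bmod p$ sends $C(W)$ to $0$, for every prime $p$;
\item[(ii)] $Z^S(C(W))=0$.
\end{enumerate}
\end{thm}

\begin{thm}[Completeness]\label{thm:complete}
The space $\mathcal C$ is an ideal of $(\h,*)$, and $Z^S$ induces an isomorphism $\h/\mathcal C\cong\mathcal O(\GRT)$. Consequently, for $k\ge1$, $\mathcal C_k$ is the space of all linear relations among motivic SMZVs of weight $k$, and
\[
\dim\mathcal C_k=2^{k-1}-d_{k-3}.
\]
\end{thm}

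In particular $\mathcal C$ contains $\mathcal D$. Theorem~\ref{thm:complete} is proved in Section~\ref{sub:complete}.

\begin{proof}[Proof of Theorem~\ref{thm:valid}(i)]
We use a differential equation for finite multiple polylogarithms. Let $\sigma,\tau$ be commuting variables, and put
\[
c_j=a+\sigma^jb,\qquad c=\sum_{j\ge1}c_j\tau^j,\qquad e=\frac{\sigma\tau}{1-\sigma\tau}\,b,\qquad\nabla=\sigma\partial_\sigma+\A-\frac\sigma{1-\sigma}\T.
\]
Then
\begin{equation}\label{eq:flat}
\nabla c=\tau\partial_\tau e+[x-c,e].
\end{equation}
Indeed, the terms in $b$ and $[x,b]$ agree at once. The terms in $[a,b]$ agree because $\frac\sigma{1-\sigma}(f-g)=g(1+f)$ for $f=\frac\tau{1-\tau}$ and $g=\frac{\sigma\tau}{1-\sigma\tau}$.

Work modulo words beginning with $x$. The equation $\tau\partial_\tau L=L(x-c)$ has a unique solution $L=\sum L_n\tau^n$ with $L_0=1$, given by
\[
L_n=-\sum_{j=1}^nL_{n-j}c_j(n-x)^{-1}.
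\]
By \eqref{eq:flat}, $\nabla L+Le$ solves the same equation. Its constant term is zero, so $\nabla L=-Le$.

Now discard also the words ending with $x$, and put $F=-pL_p=\sum_{j=1}^pL_{p-j}c_j$. The $L_n$ with $n<p$ are $p$-integral. Hence $F$ is $p$-integral, and $\nabla F=p\sum_jL_{p-j}b\sigma^j$ vanishes modulo $p$. Write $F=\sum_{m=0}^pF_m\sigma^m$ and $S_m=F_0+\cdots+F_m$. Let $\Psi_p$ be $\Psi$ with each coefficient $\w(\bk)$ replaced by $\zeta_{<p}(\bk)$. The recursion for $L_n$ gives
\[
F_0=\Psi_p(x,a),\qquad F_p=\Psi_p(x,b),\qquad S_p=\Psi_p(x,a+b).
\]
Modulo $p$, the equation $\nabla F=0$ reads $(m+\A)F_m=\T S_{m-1}$. For $0<m<p$ and $n=p-m$, this gives $S_m=(1-(n-\A)^{-1}\T)S_{m-1}$. Therefore, modulo $p$,
\[
S_p-F_p=S_{p-1}=\sum_\bk(-1)^d\zeta_{<p}(\bk)\,\A^{k_1-1}\T\cdots\A^{k_d-1}\T\,F_0.
\]
Since $\zeta_{<p}$ respects the harmonic product, this is the claim.
\end{proof}

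From now on we put $x=t_{03}$, $a=t_{13}$ and $b=t_{23}$. These elements freely generate the kernel of the map on $\mathfrak t_4$ that forgets the index $3$. On this kernel,
\[
\A=\ad(t_{01}+t_{13}+t_{03}),\qquad\B=\ad(t_{02}+t_{23}+t_{03}),\qquad\T=\ad t_{12}.
\]
As $t_{03}$ commutes with $t_{01}+t_{13}$ and $t_{12}$, we have $\psi(\A,\T)=\ad\psi^{03,1,2}$ for every Lie series $\psi$ without linear terms.

\begin{proof}[Proof of Theorem~\ref{thm:valid}(ii)]
In this proof $\Psi$ denotes $\Phi y\Phi^{-1}$. Rewrite \eqref{eq:pent} as
\[
(\Phi^{03,1,2})^{-1}\Phi(x,a)\Phi^{0,31,2}=\Phi(x,a+b)\Phi(t_{12},a).
\]
Conjugate $a$ by both sides. Since $\Phi^{0,31,2}$ commutes with $a$, and $t_{12}+a+b$ commutes with $a$ and $b$, we get
\[
\Phi(\A,\T)^{-1}\Psi(x,a)=\Ad\bigl(\Phi(x,a+b)\Phi(-a-b,a)\bigr)a.
\]
Add the identity obtained by exchanging the indices $1$ and $2$. By \eqref{eq:special},
\begin{equation}\label{eq:sum}
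\Phi(\A,\T)^{-1}\Psi(x,a)+\Phi(\B,\T)^{-1}\Psi(x,b)=\Psi(x,a+b).
\end{equation}
Let $P\in1+\V y$ be $\Phi^{-1}$ with the words ending in $x$ removed, and put $P'=P(-z,y)$. Since $\A\Psi(x,a)=\B\Psi(x,b)=0$, equation \eqref{eq:sum} gives
\[
P(\A,\T)\Psi(x,a)+P'(\A,\T)\Psi(x,b)\equiv\Psi(x,a+b).
\]
Now $P'^{-1}\in1+\V y$ and $\T\Psi(x,a+b)=0$. Applying $P'(\A,\T)^{-1}$ therefore yields
\[
\Psi(x,a+b)-\Psi(x,b)\equiv(P'^{-1}P)(\A,\T)\Psi(x,a).
\]

It remains to show that $yP'^{-1}P\equiv\Psi$. Put $\Phi'=\Phi(-z,y)$ and $g=\Phi\Phi'^{-1}$. Equation \eqref{eq:special} with $x$ and $y$ exchanged gives $\Phi y\Phi'^{-1}=gz-xg$. Project onto $\Q\oplus\V y$ along $\V z$. If $g_0$ is the projection of $g$, the result is $\Phi yP'=y-x(g_0-1)$. Hence $\Phi y-yP'^{-1}\in x\V$, and $\Psi\equiv\Phi yP\equiv yP'^{-1}P$.
\end{proof}

\section{The linearized relations}\label{sec:lin}

\subsection{Integrating a tangent vector to a cyclic polynomial}

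Theorems~\ref{thm:ds} and~\ref{thm:complete} both rest on the next proposition.

\begin{prop}\label{prop:key}
Let $k\ge2$, and let $f$ be a tangent vector of weight $k$ of $(\h,*)$ that kills $u\shuffle v$ for all $u,v\in\h$. Then there is a cyclic $H=x\alpha+y\beta\in\V_{k+1}$ with $\theta H=H$ such that $\psi=\alpha-\beta$ lies in $\dmr$ and $f(w)=\co{[\psi,y]}w$ for all $w\in\h_k$.
\end{prop}

We prove it in four lemmas. Write $f(\bk)=f(\w(\bk))$, and define $\omega\in\V_{k-1}$ by $\co\omega w=f(ywy)$. Then $\phi=y\omega=\sum f(\bk)y_\bk$ is primitive for $\Delta_*$, so $\theta\omega=\omega$ by \eqref{eq:antipode}. The relation $f(y\shuffle ywy)=0$ is the case $\ell=y$ of
\begin{equation}\label{eq:insert}
\co\omega{w\shuffle\ell+\ell w+w\ell}=0\qquad(w\in\V).
\end{equation}
Applying $\theta^t$ gives the case $\ell=x-y$. So \eqref{eq:insert} also holds for $\ell=x$.

Since $y\shuffle y^k=(k+1)y^{k+1}$, the form $f$ kills the $k$th elementary symmetric function. As it kills products, it kills every symmetric function. If $k=2$ this gives $f=0$, and we take $H=0$. Assume from now on that $k\ge3$.

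\begin{lem}\label{lem:closed}
For all words $u,v$ we have $\co\omega{u[x,y]v}=\co\omega{v[x,y]u}$.
\end{lem}
\begin{proof}
For a nonempty index $\bk$, let ${}_\uparrow\bk$ and $\bk_\uparrow$ be obtained by adding $1$ to the first and to the last entry. Extend these operations and concatenation linearly. We must show that
\[
g(\bk,\bl)=f(\bk_\uparrow,\bl)-f(\bk,{}_\uparrow\bl)
\]
is symmetric in the nonempty indices $\bk,\bl$. By \eqref{eq:insert} with $\ell=x$, the coefficient of $y_\bk$ in $-\partial_x\phi$ is $f({}_\uparrow\bk)+f(\bk_\uparrow)$. As $\partial_x\phi$ is primitive,
\begin{equation}\label{eq:arrows}
f({}_\uparrow(\bk*\bl))+f((\bk*\bl)_\uparrow)=0.
\end{equation}

As a quasi-symmetric function, $\bk*\bl$ is a sum over $n_1<\cdots<n_d$ and $m_1<\cdots<m_r$. The left arrow multiplies a term by $\xi_{n_1}$ if $n_1\le m_1$, and by $\xi_{m_1}$ if $m_1<n_1$. In each of these two parts the inequalities form a path on the summation variables. Dropping one inequality gives a product, which $f$ kills. So negating one inequality changes the value of $f$ by a sign.

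In the first part, negate the $r$ inequalities $n_1\le m_1<\cdots<m_r$. In the second, negate the $r-1$ inequalities among the $m_j$. Let
\[
S\bl=(-1)^r\sum_{m_r\le\cdots\le m_1}\xi_{m_1}^{l_1}\cdots\xi_{m_r}^{l_r}
\]
be the antipode of $\bl$. We obtain
\[
f({}_\uparrow(\bk*\bl))=f(S\bl,{}_\uparrow\bk)-f((S\bl)_\uparrow,\bk)=-g(S\bl,\bk).
\]
The mirror argument gives $f((\bk*\bl)_\uparrow)=g(\bk,S\bl)$. Since $S$ is bijective, \eqref{eq:arrows} proves the lemma.
\end{proof}

\begin{lem}\label{lem:H}
There is a unique cyclic $H=x\alpha+y\beta\in\V_{k+1}$ with $\iota H=\omega$ and $H^{ab}=0$. It satisfies $\theta H=H$, and $\partial_x,\partial_y$ kill $\alpha$ and $\beta$.
\end{lem}
\begin{proof}
We construct the part of $H$ of degree $r$ in $y$, for $1\le r\le k$. For $i\in\mathbb Z/r$ put $\delta_i=\xi_i-\xi_{i+1}$. Define a linear form $\omega_i$ on homogeneous polynomials of degree $k-r$ by
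\[
\omega_i(\xi_1^{j_1}\cdots\xi_r^{j_r})=\co\omega{x^{j_{i+1}}yx^{j_{i+2}}\cdots yx^{j_{i+r}}}.
\]
Lemma~\ref{lem:closed} says that $\omega_i(\delta_jP)=\omega_j(\delta_iP)$ for all $P$. Since $\sum\delta_i=0$, the form $\sum\omega_i$ kills every $\delta_jP$. So it takes the same value on all monomials. This value is zero, because the sum of all indices of weight $k$ and depth $r$ is a symmetric function. Thus $\sum\omega_i=0$.

The syzygies of $\delta_1,\dots,\delta_{r-1}$ are generated by the Koszul relations. So there is a linear form $h$ with $h(\delta_iP)=\omega_i(P)$ for $1\le i<r$, and then also for $i=r$. By averaging, we may take $h$ invariant under rotation of the variables. Setting $\co H{x^{j_1}y\cdots x^{j_r}y}=h(\xi_1^{j_1}\cdots\xi_r^{j_r})$ for each $r$ defines a cyclic $H$ with $\iota H=\omega$. Subtracting a symmetric polynomial makes $H^{ab}=0$. Uniqueness follows from Lemma~\ref{lem:cyc}(ii). Since $\theta^t$ fixes $[x,y]$, we have $\iota\theta H=\theta\omega=\omega$, so $\theta H=H$.

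For a letter $\ell$, the polynomial $H'=x\,\partial_\ell\alpha+y\,\partial_\ell\beta$ is cyclic. Using $x\ell y-y\ell x=[x,y]\ell+\ell[x,y]$ and \eqref{eq:insert}, we find
\[
\co{\iota H'}w=\co H{[x,y](w\shuffle\ell)+(x\ell y-y\ell x)w}=0.
\]
So $H'$ is symmetric. By cyclicity of $H$, the polynomials $(k+1)\alpha^{ab}$ and $(k+1)\beta^{ab}$ are the partial derivatives of $H^{ab}=0$. Hence $(H')^{ab}=0$ and $H'=0$.
\end{proof}

\begin{lem}\label{lem:Lie}
The polynomials $\alpha$ and $\beta$ are Lie polynomials.
\end{lem}
\begin{proof}
For $F,v\in\V$ define $F_v$ by $\co{F_v}u=\co F{u\shuffle v}$. We must show that $\alpha_v=\beta_v=0$ for $v\in\V_m$, $0<m<k$. Suppose not, and take the least $m$ for which this fails. Lemma~\ref{lem:H} gives $m\ge2$, and shows that $\partial_x,\partial_y$ kill every $\alpha_v$ and $\beta_v$. For $v\in\V_m$, apply $F\mapsto F_v$ to $[x,\alpha]+[y,\beta]=0$. By minimality of $m$ we get $[x,\alpha_v]+[y,\beta_v]=0$. So $x\alpha_v+y\beta_v$ is cyclic.

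Now take $\eta=ywy$ of length $m+1$, and $v=wy-yw$. For every $F$,
\[
[x,F]_\eta=[x,F_\eta],\qquad[y,F]_\eta=[y,F_\eta]+F_v.
\]
The shuffle hypothesis and Lemma~\ref{lem:cyc}(ii) give $[y,\alpha]_\eta\equiv0$. By Lemma~\ref{lem:cyc}(i), $[y,\alpha]_\eta=[x,G]$ for some $G$. Together with $([x,\alpha]+[y,\beta])_\eta=0$, this yields
\[
\alpha_v=[x,G]-[y,\alpha_\eta],\qquad\beta_v=-[x,\alpha_\eta]-[y,\beta_\eta].
\]
Modulo commutators, $x\alpha_v+y\beta_v$ therefore equals $-[x,y]\alpha_\eta-[y,x]\alpha_\eta=0$. Being cyclic, it vanishes. So $\alpha_v=\beta_v=0$ for all $v$ of this form.

Let $\Lambda\subset\V_m$ be the span of the $\alpha_u,\beta_u$ with $u\in\V_{k-m}$. It is nonzero by the choice of $m$. We have just shown that $[\lambda,y]\equiv0$ for all $\lambda\in\Lambda$. The space $\Lambda$ is stable under $\theta$, because $\Q\alpha+\Q\beta$ is stable and $\theta^t$ respects $\shuffle$. Lemma~\ref{lem:cyc}(i) gives $[\theta\lambda,y]\in[\V,x]$, that is, $[\lambda,y]\in[\V,z]$. Now Lemma~\ref{lem:cyc}(iii) gives $\Lambda=0$, a contradiction.
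\end{proof}

The last step uses the derivation $\partial_x$ in the manner of \cite{R} and \cite{A}. The identity \eqref{eq:dress} below is a linearized form of the reduction of multitangent functions \cite{Bo}.

\begin{lem}\label{lem:dmr}
The polynomial $\psi=\alpha-\beta$ lies in $\dmr$.
\end{lem}
\begin{proof}
Write $\psi=\sum x^jp_j$ and $y\psi=\sum q_jyx^j$ with $p_j,q_j\in\W$. Put $p=\sum p_js^j$ and $q=\sum q_js^j$. Then $p_0=\pi(\psi)$, and $p_0-q_0=\phi$ by Lemma~\ref{lem:cyc}(ii). Since $\partial_x\psi=0$, both $p$ and $q$ are killed by $\partial_s+\partial_x$. Hence $p-q=e^{-s\partial_x}\phi$ is primitive.

There are $r\in\V[s]$ and $r'\in y\V[s]$ with $\psi=p+(s-x)r$ and $y\psi=qy+r'(s-x)$. From $[\psi,y]=[s-z,\alpha]$ and $s-x=(s-z)+y$ we get
\[
(p-q+yr-r')y\in(s-z)\V[s]+\V[s](s-z).
\]
The algebra $\V[s]$ is free over $\Q[s]$ on $y$ and $s-z$. In these generators, every word on the left begins and ends with $y$. So $p-q+yr-r'=0$. As Laurent series in $s^{-1}$, it follows that
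\begin{equation}\label{eq:dress}
Yp-qY=-y[(s-x)^{-1},\psi]=O(s^{-2}).
\end{equation}

Put $\widetilde\Delta F=\Delta_*F-F\otimes1-1\otimes F$ and $K=\widetilde\Delta p=\widetilde\Delta q$. Apply $\widetilde\Delta$ to $q=YpY^{-1}+O(s^{-2})$. This gives
\begin{equation}\label{eq:comm}
[Y\otimes Y,K]=O(s^{-2}).
\end{equation}
Here $K$ is a polynomial in $s$, homogeneous of degree $k$ if $s$ has degree $1$. By \eqref{eq:comm}, its leading coefficient commutes with $y_1\otimes1+1\otimes y_1$.

The centralizer of this element is $\Q[y_1]\otimes\Q[y_1]$. To see this, let $\W'$ be the span of the $y_\bk$ that are not powers of $y_1$. The map $\ad y_1$ preserves $\W'$ and is injective on it. So $\ad y_1\otimes1+1\otimes\ad y_1$ is injective on $\Q[y_1]\otimes\W'$. It is also injective on $\W'\otimes\W$, as one sees from the top degree in the first factor.

Put $\gamma=((Y-1)\otimes1,\,1\otimes(Y-1))$, and let $(\cdot)_+$ denote the polynomial part in $s$. For every polynomial $P$ in two commuting variables, $(s^kP(\gamma))_+$ satisfies \eqref{eq:comm}. If $P$ is homogeneous of degree $j\le k$, its leading term is $s^{k-j}P(y_1\otimes1,1\otimes y_1)$. Removing leading terms one at a time, we obtain $K=(s^kP(\gamma))_+$ for some $P$ of degree at most $k$. Since $\partial_s+\partial_x$ kills $K$ and $\gamma$, we have $k(s^{k-1}P(\gamma))_+=0$. So $P$ has no terms of degree less than $k$, and $K=\widetilde\Delta p_0\in\Q[y_1]\otimes\Q[y_1]$.

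The bialgebra map $\W\to\Q[y_1]$, $y_n\mapsto y_1^n/n!$, fixes $\Q[y_1]$. It sends $p_0$ to $-\kappa y_1^k$ for some $\kappa\in\Q$. So $K=-\kappa\widetilde\Delta y_1^k$, and $p_0+\kappa y_1^k$ is primitive. By Newton's identities, the coefficient of $y_1^k$ in a primitive element is $(-1)^{k-1}/k$ times that of $y_k$. The Lie polynomial $\psi$ has no term $y^k$, so $\kappa=(-1)^{k-1}\zeta_\psi(k)/k$. This is the defining condition of $\dmr$.
\end{proof}

Lemmas~\ref{lem:H}, \ref{lem:dmr} and~\ref{lem:cyc}(ii) together prove Proposition~\ref{prop:key}.

\subsection{Proof of Theorem~\ref{thm:ds}}\label{sub:ds}

By Proposition~\ref{prop:formal}, $Z^f$ induces a homomorphism $\h/\mathcal D\to\Zf[\mu]$. We check the hypothesis of Lemma~\ref{lem:tangent}. In weight $1$ it holds because $Z^f(\w(1))=-\mu/2$.

In weight $k\ge2$, the map on tangent vectors sends $\psi\in\dmr$ to $\co{[\psi,y]}{\cdot}$. It is injective by (K2) and Lemma~\ref{lem:cyc}(iii). For surjectivity, let $f$ be a tangent vector of $\h/\mathcal D$, and let $u,v\in\h$ be words with $u\shuffle v$ of weight $k$. One of them, say $u$, has positive weight, and so does $v\shuffle y$. Since
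\[
D(u,v,y)=u*(v\shuffle y)-v\shuffle u,
\]
we get $f(u\shuffle v)=0$. By Proposition~\ref{prop:key}, $f$ comes from $\dmr$. \qed

\subsection{Proof of Theorem~\ref{thm:complete}}\label{sub:complete}

\begin{lem}\label{lem:ideal}
The space $\mathcal C$ is an ideal of $(\h,*)$.
\end{lem}
\begin{proof}
Regard $\mathcal Q$ as the path algebra of the quiver with vertices $a,b$ and arrows $\ell x^j\ell'$, where $\ell,\ell'\in\{a,b\}$ and $j\geq0$. Its product is $U\ell\diamond\ell'V=U\ell V$ if $\ell=\ell'$, and $0$ otherwise. Its unit is $a+b$. Put
\[
\mathbf Y=(a+b)-(a+b)(s-x)^{-1}(a+b).
\]
There is a unique algebra homomorphism $\rho:\mathcal Q\to\mathcal Q\otimes\W$ with $\rho(\ell)=\ell\otimes1$ for $\ell=a,b$ and $\rho(\mathbf Y)=\mathbf Y\otimes Y$. It sends $ab$ to $ab\otimes1$ and $ba$ to $ba\otimes1$.

The derivation $\A$ inserts $x+a$ to the left of each $b$, and $-(x+a)$ to its right. Separating the insertions at the two ends of a word gives
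\[
\A W=ab\diamond W-W\diamond ba+\mathsf dW.
\]
Here $\mathsf d$ is the derivation for $\diamond$ that kills the vertices and satisfies
\begin{align*}
\mathsf d\mathbf Y&=-(a+b)(s-x)^{-1}(x+a)b+b(x+a)(s-x)^{-1}(a+b)\\
&=\mathbf Y\diamond(sb+ab)-(sb+ba)\diamond\mathbf Y.
\end{align*}
These formulas show that $\rho\A=(\A\otimes1)\rho$. The same holds for $\B$ by symmetry, and hence for $\T=-\A-\B$.

For $\ell\in\{a,b,a+b\}$, the map $\W\to\mathcal Q$, $F\mapsto F(x,\ell)\ell$, is multiplicative and sends $Y$ to $\ell\diamond\mathbf Y\diamond\ell$. So it intertwines $\Delta_*$ and $\rho$. It sends the group-like series $\Xi=\sum\w(\bk)\cdot y_\bk$ to $\Psi(x,\ell)$. Hence the series $\mathbf C$ in \eqref{eq:C} satisfies $\rho(\mathbf C)=\mathbf C\otimes\Xi$. The coefficient of $W\otimes y_\bk$ in this identity shows that $C(W)*\w(\bk)\in\mathcal C$.
\end{proof}

\begin{prop}\label{prop:pent}
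Every tangent vector $f$ of $\h/\mathcal C$ equals $\co{[\psi,y]}\cdot$ for some $\psi\in\grt$.
\end{prop}
\begin{proof}
Since $C(ba)=-2\w(1)$, we may assume that the weight $k$ is at least $2$. Define $\omega$ by $\co\omega w=f(ywy)$, and put $\Omega=y\omega y$. Applying $f$ to \eqref{eq:C} gives
\begin{equation}\label{eq:linC}
\Omega(x,a+b)-\Omega(x,a)-\Omega(x,b)\equiv\omega(\A,\T)[a,b].
\end{equation}
The right side is a Lie polynomial. Pairing with $u(x,a)\shuffle v(x,b)$ therefore gives $f(u\shuffle v)=0$ for $u,v\in\h$. Take $H=x\alpha+y\beta$ and $\psi$ from Proposition~\ref{prop:key}, so that $\Omega\equiv[\psi,y]$. By (K3), it suffices to prove the linearized pentagon equation for $\psi$.

\emph{Step 1: rewriting \eqref{eq:linC}.} Write $\psi=x\psi_x+y\psi_y=\psi^xx+\psi^yy$, so that $\omega=\psi_y-\psi^y$. We have $H=x\psi+z\beta=\psi x+\beta z$, so $\theta H=H$ gives $\beta=\theta\psi=\theta(\psi_x)z-\theta(\psi_y)y$. Hence
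\[
\co{\theta\psi_y}w=\co\beta{w(x-y)}=\co H{(x-y)yw}=\co{\psi_y}w.
\]
Since $\psi$ is a Lie polynomial, $\psi_y$ is the signed reversal of $\psi^y$. Therefore $\psi^y(-z,y)=\theta\psi_y=\psi_y$. Using $\A a=\B b=0$ and $\B=-\A-\T$ on $\mathcal Q$, we obtain
\begin{equation}\label{eq:AB}
\psi(\A,\T)a+\psi(\B,\T)b=\bigl(\psi^y(\A,\T)-\psi^y(\B,\T)\bigr)[a,b]\equiv-\omega(\A,\T)[a,b].
\end{equation}
Put
\[
\Pi_1=\psi^{03,1,2}+\psi^{0,3,12}-\psi^{0,3,1}-\psi^{0,31,2},
\]
and let $\Pi_2$ be obtained by exchanging the indices $1$ and $2$. Both vanish when the index $3$ is forgotten, so they are Lie polynomials in $x,a,b$. We have
\[
[\Pi_1,a]=\psi(\A,\T)a+[\psi(x,a+b)-\psi(x,a),a].
\]
So \eqref{eq:linC} and \eqref{eq:AB} say that $[\Pi_1,a]+[\Pi_2,b]\equiv0$. By Lemma~\ref{lem:cyc}(i), this sum equals $[x,\chi]$ for some $\chi$. Thus
\[
G=x\chi+a\Pi_1+b\Pi_2
\]
is cyclic.

\emph{Step 2: a second cyclic polynomial.} Let $g_0,g_1,g_2$ be the differences between $\psi^{03,1,2}$, $\psi^{0,31,2}$, $\psi^{0,1,23}$ respectively and $\psi^{0,1,2}$. They are Lie polynomials in $x,a,b$. The first three elements commute with $x$, $a$, $b$ respectively, and $\psi^{0,1,2}$ commutes with $x+a+b$. So $[x,g_0]+[a,g_1]+[b,g_2]=0$, and
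\[
E=xg_0+ag_1+bg_2+H(x,a+b)-H(x,a)
\]
is cyclic. By construction, $\co E{xw-aw}=\co{\Pi_1}w=\co G{aw}$. With $E'=E+G$, this reads
\[
\co E{xw}=\co{E'}{aw}\qquad\text{for every word }w.
\]

\emph{Step 3: comparison.} As $E$ and $E'$ are cyclic, the last identity can be applied at any position of a word. For words $u,v$ we get
\begin{gather*}
\co E{xuav}=\co{E'}{auav}=\co E{auxv},\\
\co{E'}{xuav}=\co E{xuxv}=\co{E'}{auxv}.
\end{gather*}
So the coefficients of $G=E'-E$ do not change when an $x$ and an $a$ exchange places. The same argument with $\Pi_2$ treats an $x$ and a $b$. On words containing $x$, these exchanges generate all rearrangements. Hence the part of $\Pi_1$ that involves $x$ is symmetric. It is also a Lie polynomial of degree at least $2$, so its commutative image is zero, and it vanishes.

Thus $\Pi_1$ involves only $a=t_{13}$ and $b=t_{23}$, and it is unchanged when all $t_{0i}$ are set to zero. This substitution sends its first term to $\psi^{3,1,2}$ and the other three to zero. So $\Pi_1=\psi^{3,1,2}$, which is the linearization of \eqref{eq:pent}.
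\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By Lemma~\ref{lem:ideal} and Theorem~\ref{thm:valid}(ii), $Z^S$ induces a homomorphism $\h/\mathcal C\to\mathcal O(\GRT)$. On tangent vectors it is $\psi\mapsto\co{[\psi,y]}\cdot$. This map is surjective by Proposition~\ref{prop:pent}. It is injective by \eqref{eq:special} and Lemma~\ref{lem:cyc}(iii). Lemma~\ref{lem:tangent} gives the isomorphism, and (K4) gives the remaining statements.
\end{proof}

\section{Complementary results and the remaining conjecture}\label{sec:comp}

\subsection{All motivic relations among RSMZVs}

Let $\mathcal K$ be the kernel of $\h\to\Zf[\mu]\to\mathcal H[\mu]$. This is the ideal of motivic relations among RSMZVs. The map is surjective by Theorem~\ref{thm:ds}, so $\dim\mathcal K_k=2^{k-1}-d_k-d_{k-1}$ for $k\geq1$.

\begin{prop}\label{prop:lift}
Each $C(W)$ is congruent modulo $\w(1)*\h$ to an element of $\mathcal K$ of the same weight. Any choice of such lifts generates the ideal $\mathcal K$.
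\end{prop}
\begin{proof}
We have $\mathcal H[\mu]/(\mu)=\mathcal H/(\zeta(2))$. So Theorem~\ref{thm:complete} gives $\mathcal K+\w(1)*\h=\mathcal C$, and lifts exist. Let $\mathcal K'$ be the ideal they generate. Any $r\in\mathcal K_k$ can be written $r=r'+\w(1)*u$ with $r'\in\mathcal K'$ and $u\in\h_{k-1}$. Since $\mu$ is not a zero divisor in $\mathcal H[\mu]$, we have $u\in\mathcal K_{k-1}$. By induction on $k$, $r\in\mathcal K'$.
\end{proof}

We do not know a closed formula for these lifts.

\subsection{Hirose's conjecture}

\begin{cor}\label{cor:ds}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] $\dim\mathcal D_k=2^{k-1}-\dim\Zf_k-\dim\Zf_{k-1}\le2^{k-1}-d_k-d_{k-1}$.
\item[(ii)] $\mathcal D_k$ is the kernel of $Z^{RS}$ on $\h_k$ if and only if $\Zf_j\to\mathcal Z_j$ is injective for $j=k$ and $j=k-1$, as conjectured in \cite{IKZ}.
\item[(iii)] Equality \eqref{eq:H} holds for $k\le29$.
\end{enumerate}
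\end{cor}
\begin{proof}
Theorem~\ref{thm:ds} identifies the map induced by $Z^{RS}$ on $\h_k/\mathcal D_k$ with
\[
\Zf_k\oplus\mu\Zf_{k-1}\to\mathcal Z_k\oplus2\pi i\,\mathcal Z_{k-1}.
\]
This gives (ii) and, with (K4), also (i). The computer calculation of Naef and Willwacher \cite{NW} shows that $\dmr$ has the same dimension as $\grt$ in each degree up to $29$. By (K1), $\dim\Zf_j=d_j$ for $j\le29$, which gives (iii).
\end{proof}

\begin{cor}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Equality \eqref{eq:H} holds for all $k\ge1$.
\item[(b)] $\dmr=\grt$.
\item[(c)] Every $C(W)$ is a linear combination of elements $u*(v\shuffle w)$ with $u,v,w\in\h$.
\end{enumerate}
\end{cor}
\begin{proof}
By Corollary~\ref{cor:ds}(i), statement (a) means that $\dim\Zf_k=d_k$ for all $k$. By (K1), (K3) and (K4), this is equivalent to (b), and also to the bijectivity of $\Zf/(\zeta(2))\to\mathcal O(\GRT)$. The elements in (c) span an ideal $\mathcal I\supset\mathcal D$, and $Z^f(\mathcal I)=(\mu)$ by Proposition~\ref{prop:formal}. So Theorems~\ref{thm:ds} and~\ref{thm:complete} identify the last map with $\h/\mathcal I\to\h/\mathcal C$.
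\end{proof}

These equivalent statements remain open.

\end{document}
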